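\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\te}{\otimes}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}

\title[Disconnected moduli spaces on general surfaces in $\PP^3$]{Base points of nets and disconnected moduli spaces of rank two bundles on general surfaces in $\PP^3$}
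\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moduli spaces of rank two sheaves on very general surfaces in $\PP^3$ are known to have many irreducible components. We show that they can be disconnected as soon as the degree $d$ is at least $20$. For large $d$ they can have more than $2^{d^3/43}$ connected components, and this is optimal up to a logarithmic factor in the exponent. The components we construct are isolated points, usually nonreduced. They come from nets of surfaces with many base points on the given surface. The same construction works for general surfaces of large degree in any regular threefold.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the connectedness of moduli spaces of rank two sheaves on a general surface in $\PP^3_\CC$. These spaces are irreducible when the second Chern class is large, and they can be reducible when it is small. We answer the question of whether they are always connected. They are not, and the number of connected components can be exponential in the geometric genus of the surface. The disconnected rank two examples we know of in the literature lie on surfaces of higher Picard rank or on complete intersections of higher codimension.

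Let $X\subset \PP^3$ be a smooth surface of degree $d$ with hyperplane class $H$. We write $M_X(c_1,c_2)$ for the moduli space of $H$-semistable sheaves of rank two with determinant $\OO_X(c_1)$ and second Chern class $c_2$. A \emph{net} of degree $a$ is a three-dimensional space $W$ of forms of degree $a$ on $\PP^3$. A general net has $a^3$ base points, and nets depend on
$$e = 3\binom{a+3}{3}-9$$
parameters. For $a\geq 8$ we have $e<a^3$, so we expect finitely many nets to have $e$ of their base points on $X$. If $Z$ is this set of $e$ points, we obtain a rank two bundle
$$0\lra E\lra W\te \OO_X\lra \II_Z(a)\lra 0.$$
Our main theorem says that each of these bundles is a connected component of its moduli space.

\begin{theorem}\label{thm-main}
Let $X\subset \PP^3$ be a general surface of degree $d$.
\begin{enumerate}
\item If $d\geq 20$, then $M_X(0,48d-486)$ has at least $\binom{512}{26}>10^{43}$ connected components which are reduced points.
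\item If $a\geq 9$ and $2d\geq 7a$, then $M_X(-aH,a^2d-e)$ has at least $\binom{a^3}{e}$ connected components which are nonreduced points. Each has a Zariski tangent space of dimension $a^3-6a^2-22a+21$.
\end{enumerate}
All of these points parameterize $\mu$-stable vector bundles.
\end{theorem}

In part (2) a tangent space computation cannot show that $E$ is isolated. The excess tangent vectors come from the base points of $W$ which do \emph{not} lie on $X$. We use those same points, together with the Serre duality pairing on $H^1_*(E)$, to show that every nonzero tangent vector is obstructed at second order.

\begin{example}
For $a=9$ we find that the odd determinant space $M_X(-H,61d-651)$ is disconnected for every $d\geq 32$. It has at least $\binom{729}{78}$ isolated points with $66$-dimensional tangent space. More cases are listed in Example~\ref{ex-table}.
\end{example}

In the other direction, we bound the number of components from above.

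\begin{theorem}\label{thm-upper}
Let $X\subset\PP^3$ be a smooth surface of degree $d\geq 4$ with $\Pic X=\ZZ H$. Let $\epsilon\in\{0,1\}$ and $c_2\geq 0$, and put $\nu=d^3+c_2$. Then $M_X(-\epsilon H,c_2)$ has at most $\nu^{65\nu}$ irreducible components.
\end{theorem}

The two theorems determine the order of growth up to a logarithm.

\begin{corollary}\label{cor-growth}
There is a constant $C$ such that the following holds for a very general surface $X$ of sufficiently large degree $d$. The maximum over all $c_2$ of the number of connected components of $M_X(0,c_2)$ lies between $2^{d^3/43}$ and $d^{\,Cd^3}$. The same bounds hold for the maximum over $c_2\leq d^3$ for $M_X(-H,c_2)$.
\end{corollary}

The phenomenon is not special to $\PP^3$.

\begin{theorem}\label{thm-threefold}
Let $Y$ be a smooth projective threefold with $H^1(\OO_Y)=0$, let $H$ be an ample divisor, and let $\gamma<H^3/343$. If $d\gg 0$ and $X\in|dH|$ is general, then some moduli space of $H$-semistable rank two sheaves on $X$ has at least $2^{\gamma d^3}$ connected components.
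\end{theorem}

Gieseker and Li \cite{GL} and O'Grady \cite{OG} proved that moduli spaces of sheaves on a fixed polarized surface are irreducible for large $c_2$. For small $c_2$, Mestrano \cite{Me} found reducible moduli spaces on surfaces in $\PP^3$. Mestrano and Simpson \cite{MS13} showed that the spaces of stable rank two bundles of odd degree on a very general quintic are irreducible, and that this fails on a very general sextic. Coskun and Huizenga \cite{CH} showed that the number of irreducible components on very general surfaces in $\PP^3$ is unbounded.

Disconnected moduli spaces appeared in gauge theory, on Dolgachev surfaces \cite{OV} and on the Barlow surface \cite{Ko}. The closest earlier result to ours is due to Coskun, Huizenga, and Kopper \cite{CHK}. They constructed rank two moduli spaces with arbitrarily many connected components on surfaces of Picard rank one. Their surfaces are complete intersections in larger projective spaces, and the bundles come from linear spaces on hypersurfaces. We do not determine the least degree in which disconnected spaces occur on a general surface in $\PP^3$, and we do not remove the logarithm in Corollary~\ref{cor-growth}.

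Some of our tools have precedents. Kernel bundles of linear series go back to Lazarsfeld \cite{La}, and Moretti \cite{Mo} uses rank two kernel bundles to study nets with many base points on K3 surfaces. Carlini, Chiantini, and Geramita \cite{CCG} determined which complete intersections of points lie \emph{entirely} on a general surface of large degree by studying equations $\sum f_ig_i$. We use such equations in Section~\ref{sec-nets}. Obstructed bundles and nonreduced components on quintic surfaces were studied in \cite{MS11}.

\subsection*{Organization of the paper}
Section~\ref{sec-prelim} contains background on deformations of bundles and on complete intersections of points. Section~\ref{sec-bundles} attaches a bundle to a net and proves that it is stable. Section~\ref{sec-nets} constructs nets with $e$ base points on a general surface and bounds their number from below. Section~\ref{sec-components} computes the deformations of the bundles and proves Theorem~\ref{thm-main}. Section~\ref{sec-upper} proves Theorem~\ref{thm-upper} and Corollary~\ref{cor-growth}, and Section~\ref{sec-threefold} proves Theorem~\ref{thm-threefold}.

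\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}
We work over $\CC$. A general surface is one in a suitable dense Zariski open subset of its linear system. Let $S=\bigoplus_k S_k$ be the homogeneous coordinate ring of $\PP^3$. For a finite set $Z\subset\PP^3$, we write $I_Z\subset S$ for its homogeneous ideal. If $Z\subset X$, we write $\II_Z\subset\OO_X$ for its ideal sheaf on $X$. We trivialize $\OO(1)$ near each of the finitely many points under discussion, so that forms have values and differentials there.

Let $X=\{f=0\}$ be a smooth surface of degree $d$. Then $K_X=(d-4)H$ and $H^2=d$. For every $k$ we have $H^1(\OO_X(k))=0$, and $S_k\to H^0(\OO_X(k))$ is surjective. This map is bijective for $k<d$.

\subsection{Moduli spaces and obstructions}
We refer to \cite{HL} for stability and for the projective schemes $M_X(c_1,c_2)$. Tensoring with $\OO_X(k)$ gives an isomorphism
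\begin{equation}\label{eq-twist}
M_X(-aH,c_2)\cong M_X\bigl((2k-a)H,\;c_2+k(k-a)d\bigr).
\end{equation}
Let $E$ be a $\mu$-stable bundle. Since $H^1(\OO_X)=0$, the tangent space to the moduli space at $E$ is $\Ext^1(E,E)$, and all its elements are traceless. By Kuranishi theory (see \cite[Chapter VII]{Kob}), the germ of the moduli space at $E$ is the zero locus of a holomorphic map germ $\kappa\colon\Ext^1(E,E)\to\Ext^2(E,E)$ of the form
$$\kappa(\xi)=\xi^2+O(|\xi|^3),$$
where $\xi^2$ is the Yoneda square.

\begin{lemma}\label{lem-isolated}
If $\xi^2\neq 0$ for every nonzero $\xi\in\Ext^1(E,E)$, then $E$ is an isolated point of the moduli space.
\end{lemma}

\begin{proof}
By compactness of the unit sphere, $|\xi^2|\geq c|\xi|^2$ for some $c>0$. Hence $\kappa$ has an isolated zero at the origin.
\end{proof}

\subsection{Base loci of nets}
Let $W=\langle f_1,f_2,f_3\rangle\subset S_a$ be a net whose base scheme $B$ consists of $a^3$ reduced points. Then $I_B=(f_1,f_2,f_3)$, and the syzygies of the $f_i$ are generated by the Koszul syzygies. The Hilbert function $h$ of $B$ is given by
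$$\sum_k h(k)t^k=\frac{(1+t+\cdots+t^{a-1})^3}{1-t}.$$
The numerator is palindromic, so
\begin{equation}\label{eq-symmetry}
h(k)+h(3a-4-k)=a^3 .
\end{equation}
In particular, $h(k)=a^3$ for $k\geq 3a-3$, and $h(k)\geq a^3/2$ for $2k\geq 3a-4$. We set
$$N=h(a)=\binom{a+3}{3}-3,\qquad e=3N=\dim\Gr(3,S_a).$$
For $a\geq 8$ we have
\begin{equation}\label{eq-e}
\frac{a^3}{2}<e<a^3,\qquad h(2a)=a^3-\binom{a-1}{3}.
\end{equation}

\begin{definition}
The net $W$ is \emph{uniform} if $B$ consists of $a^3$ reduced points and, for all $j$ and $k$, any $j$ points of $B$ impose $\min\{j,h(k)\}$ conditions on $S_k$.
\end{definition}

Uniformity is an open condition. A general net is uniform by the uniform position theorem. Indeed, the base points of a general net are a general hyperplane section of an irreducible curve under the $a$-uple embedding, so monodromy permutes them by the full symmetric group \cite[Chapter III, \S1]{ACGH}.

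\section{Bundles associated to nets}\label{sec-bundles}

In this section, $X=\{f=0\}$ is a smooth surface of degree $d$, and $W\subset S_a$ is a net with reduced finite base scheme $B$. We assume $d>2a$. Write
$$Z=B\cap X,\qquad B'=B\setminus Z.$$
The net generates $\II_Z(a)$ on $X$.

\begin{definition}
The \emph{bundle of the net} $W$ is the kernel $E=E_W$ in the sequence
\begin{equation}\label{eq-E}
0\lra E\stackrel{\iota}{\lra} W\te\OO_X\lra\II_Z(a)\lra 0.
\end{equation}
\end{definition}

The sheaf $E$ is reflexive on a smooth surface, so it is locally free. It has rank two, and
$$\det E=\OO_X(-a),\qquad c_2(E)=a^2d-|Z|,\qquad E^*\cong E(a).$$

\subsection{Stability}
No assumption on $\Pic X$ is needed for stability.

\begin{proposition}\label{prop-stable}
The bundle $E$ is $\mu$-stable.
\end{proposition}

\begin{proof}
Choose the basis of $W$ generally, and let $C\subset X$ be the curve $f_1=0$. It is smooth away from $Z$ by Bertini's theorem, and smooth along $Z$ because $W$ generates $\II_Z(a)$. It is ample, hence irreducible.

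A nonzero map $\OO_X(-D)\to E$ is given by sections $s_1,s_2,s_3$ of $\OO_X(D)$ with $\sum f_is_i=0$. The sections $s_2,s_3$ are not both zero. If both vanish on $C$, then $D-C$ is effective and $D\cdot H\geq ad$. Otherwise $(s_2,s_3)$ gives a nonzero map from $\OO_C(-D)$ to the kernel of the surjection
$$(f_2,f_3)\colon\OO_C^{2}\lra\OO_C(aH-Z).$$
This kernel has degree $|Z|-a^2d$, so $D\cdot C\geq a^2d-|Z|$. In both cases
$$D\cdot H\geq ad-\frac{|Z|}{a}\geq ad-a^2>\frac{ad}{2}.$$
Since $c_1(E)\cdot H=-ad$, this proves stability.
\end{proof}

\subsection{Cohomology}
We next describe the sections and the intermediate cohomology of $E$.

\begin{lemma}\label{lem-recover}
The bundle $E_W$ determines the net $W$.
\end{lemma}

\begin{proof}
Since $2a<d$, the space $H^0(E^*)\cong H^0(E(a))$ is the kernel of $W\te S_a\to S_{2a}$. It is spanned by the three Koszul syzygies. The map $W^*\to H^0(E^*)$ is injective because $\Hom(\II_Z(a),\OO_X)=0$, so it is bijective. Thus $\iota$ is the canonical map $E\to H^0(E^*)^*\te\OO_X$. The double dual of its cokernel is $\OO_X(a)$, and $W$ is the image of $H^0(E^*)^*$ in $H^0(\OO_X(a))=S_a$.
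\end{proof}

The long exact sequence of \eqref{eq-E} gives an $S$-linear surjection
\begin{equation}\label{eq-partial}
\partial\colon (I_Z)_j\lra H^1(E(j-a))\qquad\text{with kernel } \bigl(I_B+(f)\bigr)_j .
\end{equation}
In particular, for $j<d$ the class $\partial g$ vanishes if and only if $g$ vanishes on $B'$. The wedge product gives pairings
$$H^1(E(k))\times H^1(E(k'))\lra H^2(\OO_X(k+k'-a)),$$
which are compatible with multiplication by forms. By Serre duality, the pairing is perfect when $k+k'-a=d-4$. The next result is the source of our obstructions.

\begin{proposition}\label{prop-square}
Suppose $a\geq 3$. Let $m$ be an integer such that $2a+m<d$ and $B'$ imposes independent conditions on $S_m$. Then $\eta\wedge\eta\neq 0$ for every nonzero $\eta\in H^1(E(a))$.
\end{proposition}

\begin{proof}
Write $\eta=\partial g$ with $g\in(I_Z)_{2a}$. There is a point $p\in B'$ with $g(p)\neq 0$. Choose $v\in S_m$ which vanishes on $B'\setminus\{p\}$ but not at $p$. Since $2a+m<d$, the class $v\eta=\partial(vg)$ is nonzero. By Serre duality there is a class $\theta\in H^1(E(d-4-m))$ with
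$$v\eta\wedge\theta\neq 0 .$$
Write $\theta=\partial g'$ with $g'\in(I_Z)_{d+a-4-m}$. Since $d-a-4-m\geq 0$, we can choose $u\in S_{d-a-4-m}$ with $u(p)g(p)=g'(p)$.

The form $v(g'-ug)$ vanishes on $Z$, at $p$, and on $B'\setminus\{p\}$. It therefore lies in $I_B$, and $v\theta=uv\eta$ by \eqref{eq-partial}. Hence
$$uv\,(\eta\wedge\eta)=\eta\wedge v\theta=v\eta\wedge\theta\neq 0. \qedhere$$
\end{proof}

\section{Nets with many base points on a general surface}\label{sec-nets}

Let $a\geq 8$. Suppose $W$ is a uniform net, $Z\subset B$ is a set of $e$ base points, and $f\in S_d$ vanishes on $Z$. At each $z\in Z$, the differentials of $f_1,f_2,f_3$ form a basis of $T_z^*\PP^3$. Thus there is a unique $w_z\in W$ with $dw_z=df$ at $z$. Define
$$\tau\colon\Hom(W,S_a/W)\lra\CC^Z,\qquad \tau(\phi)=\bigl(\phi(w_z)(z)\bigr)_{z\in Z}.$$
Both spaces have dimension $e$.

\begin{definition}
The triple $(W,Z,f)$ is \emph{transverse} if $\tau$ is bijective. A net $W$ is \emph{extremal} for a smooth surface $X=\{f=0\}$ if it is uniform, the set $Z=B\cap X$ has exactly $e$ points, and $(W,Z,f)$ is transverse.
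\end{definition}

We first find a special surface which is transverse in many ways at once.

\begin{lemma}\label{lem-special}
Suppose $h(d-a)>2N$, and let $W$ be a uniform net. If $g_1,g_2,g_3\in S_{d-a}$ are general and $f=\sum f_ig_i$, then $(W,Z,f)$ is transverse for every set $Z\subset B$ of $e$ points.
\end{lemma}

\begin{proof}
Transversality is an open condition on the $g_i$, so we may treat one set $Z$ at a time. We have $w_z=\sum g_i(z)f_i$, and therefore
$$\tau(\phi)=\Bigl(\sum_i g_i\,\phi(f_i)\Bigr)\Big|_Z.$$
Divide $Z$ into three sets $Z_1,Z_2,Z_3$ of $N$ points each. By uniformity, each restriction map $S_a/W\to\CC^{Z_i}$ is bijective. Moreover, any $2N+1$ points of $B$ impose independent conditions on $S_{d-a}$. We can thus choose $g_i$ which vanishes on $Z\setminus Z_i$ and at no point of $Z_i$. For this choice, $\tau$ is the direct sum of three isomorphisms.
\end{proof}

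When we deform this surface, the $\binom{a^3}{e}$ choices of $Z$ give rise to different nets.

\begin{theorem}\label{thm-count}
Suppose $h(d-a)>2N$ and $h(d)>e$. Then a general surface of degree $d$ has at least $\binom{a^3}{e}$ extremal nets.
\end{theorem}

\begin{proof}
Let $U$ be the variety of pairs $(W,Z)$, where $W$ is uniform and $Z\subset B$ has $e$ points. It is a finite \'etale cover of an open subset of $\Gr(3,S_a)$, so it is smooth of pure dimension $e$. Consider
$$\Sigma=\{(W,Z,[f])\in U\times\PP S_d : f|_Z=0\}\stackrel{\pi}{\lra}\PP S_d.$$
Any $e+1$ points of $B$ impose independent conditions on $S_d$. This has two consequences. First, $\Sigma$ is a projective bundle over $U$, and it is smooth of pure dimension $\dim\PP S_d$. Second, the locus $\Sigma'\subset\Sigma$ where $f$ vanishes at some point of $B\setminus Z$ has smaller dimension. Thus $\pi(\Sigma')$ is not dense.

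A tangent vector to $U$ is an element $\phi\in\Hom(W,S_a/W)$. It moves the base point $z$ along the vector $\dot z$ determined by
$$dw(\dot z)+\phi(w)(z)=0\qquad\text{for all } w\in W.$$
Taking $w=w_z$ gives $df(\dot z)=-\phi(w_z)(z)$. Hence the kernel of $d\pi$ is the kernel of $\tau$, and $\pi$ is \'etale exactly at the transverse triples.

By Lemma~\ref{lem-special}, some fiber of $\pi$ contains at least $\binom{a^3}{e}$ transverse triples. The cardinality of the fibers of a separated \'etale morphism is lower semicontinuous, so the same is true of a general fiber. A general fiber lies over a smooth surface $X$ and is disjoint from $\Sigma'$. Its triples therefore satisfy $Z=B\cap X$. In particular, the transverse ones have distinct nets, and these nets are extremal.
\end{proof}

\section{Deformations and connected components}\label{sec-components}

In the first two subsections, $a\geq 8$ and $d>2a$. We fix an extremal net $W$ for $X$ and let $E=E_W$.

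\subsection{Tangent space}
The tangent space is governed entirely by $H^1(E^*)$.

\begin{proposition}\label{prop-tangent}
The map $\iota_*\colon\Ext^1(E,E)\to W\te H^1(E^*)$ is an isomorphism. Consequently,
$$\dim\Ext^1(E,E)=\max\{0,\;a^3-6a^2-22a+21\}.$$
\end{proposition}

\begin{proof}
Applying $\Hom(E,-)$ to \eqref{eq-E} gives an exact sequence
\begin{multline*}
\Hom(E,W\te\OO_X)\stackrel{\alpha}{\lra}\Hom(E,\II_Z(a))\lra\Ext^1(E,E)\\
\stackrel{\iota_*}{\lra}W\te H^1(E^*)\stackrel{\beta}{\lra}H^1(E^*\te\II_Z(a)).
\end{multline*}
We show that $\alpha$ is surjective and $\beta$ is zero.

\emph{Step 1: $\alpha$ is surjective.} Let $\psi\colon E\to\II_Z(a)$. The obstruction to extending $\psi$ to a map $W\te\OO_X\to\OO_X(a)$ lies in $\Ext^1(\II_Z,\OO_X)$. Since $H^1(\OO_X)=0$, this group injects into $H^0(\mathcal{E}xt^1(\II_Z,\OO_X))$. The local obstruction is the image of $\psi$ under an $\OO_X$-linear map
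$$E^*(a)\lra\mathcal{E}xt^1(\II_Z,\OO_X)\cong\OO_Z .$$
It is zero, because $\psi$ vanishes on $Z$ as a section of $E^*(a)$. Thus $\psi=\phi\circ\iota$ for some $\phi\in\Hom(W,S_a)$.

Restricting \eqref{eq-E} to $z\in Z$ shows that the image of $E|_z\to W$ is the kernel of $W\to T_z^*X$. This kernel is spanned by $w_z$. Since $\psi$ vanishes at $z$, we get $\phi(w_z)(z)=0$. The injectivity of $\tau$ now gives $\phi(W)\subset W$, so $\psi$ is in the image of $\alpha$.

\emph{Step 2: $\beta$ is zero.} Identify $E^*$ with $E(a)$. Tensoring \eqref{eq-E} with $\II_Z(2a)$ gives
$$0\lra E\te\II_Z(2a)\lra W\te\II_Z(2a)\lra(\II_Z\te\II_Z)(3a)\lra 0.$$
This is exact on the left because $E\te\II_Z$ is torsion-free. Let $\delta$ be the connecting homomorphism on $H^0$. For $w\in W$ and $g\in(I_Z)_{2a}$, naturality and exactness give
$$\beta(w\te\partial g)=\delta(g\te w),\qquad \delta(w\te g)=0.$$
Therefore $\beta(w\te\partial g)=\delta(g\te w-w\te g)$. The argument of $\delta$ is a section of the kernel $\mathcal T$ of the multiplication map $\II_Z\te\II_Z\to\II_Z^2$. It suffices to show that $\delta$ vanishes on $H^0(\mathcal T(3a))$.

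We have $\mathcal T\cong\bigoplus_{z\in Z}\bigwedge^2T_z^*X$, with $r\te s-s\te r$ corresponding to $dr\wedge ds$. For $\phi_1,\phi_2,\phi_3\in S_a$, the map $\delta$ kills
$$\sum_{(i,j,k)}\bigl(f_j\te\phi_if_k-f_k\te\phi_if_j\bigr),$$
where the sum is over the cyclic permutations of $(1,2,3)$. This section of $\mathcal T(3a)$ has value $\sum\phi_i\,df_j\wedge df_k$ at $z$. If $w_z=\sum c_if_i$, then $\sum c_i\,df_i=0$ is the only relation among the $df_i$ on $T_zX$. Hence
$$(df_2\wedge df_3,\;df_3\wedge df_1,\;df_1\wedge df_2)=(c_1,c_2,c_3)\,\omega_z$$
for some nonzero $\omega_z\in\bigwedge^2T^*_zX$. The value at $z$ is therefore $\phi(w_z)(z)\,\omega_z$, where $\phi(f_i)=\phi_i$. Since $\tau$ is surjective, these sections span $H^0(\mathcal T(3a))$.

\emph{Step 3: the dimension.} By \eqref{eq-partial}, we have $H^1(E^*)\cong(I_Z/I_B)_{2a}$. By uniformity, this has dimension $\max\{0,h(2a)-e\}$. Finally, \eqref{eq-e} gives $3(h(2a)-e)=a^3-6a^2-22a+21$.
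\end{proof}

The cubic $a^3-6a^2-22a+21$ is negative for $a=8$ and positive for $a\geq 9$.

\subsection{Obstructions}
We now show that none of these first order deformations extends to second order.

\begin{proposition}\label{prop-obstructed}
If $2d\geq 7a$, then $\xi^2\neq 0$ for every nonzero $\xi\in\Ext^1(E,E)$.
\end{proposition}

\begin{proof}
Since $\iota_*$ is injective, there is a section $s\in W^*\subset H^0(E^*)$ such that $\eta=s\circ\xi\in H^1(E^*)$ is nonzero. Represent the transpose of $\xi$ by a $\bar\partial$-closed $(0,1)$-form $A$ with values in the traceless endomorphisms of $E^*$. Locally $A=\sum A_i\,d\bar z_i$, and $\eta$ is represented by $As$.

A traceless endomorphism $T$ of a two-dimensional vector space satisfies $Tx\wedge y=-x\wedge Ty$. Hence
$$As\wedge As=\sum_{i,j}(A_is\wedge A_js)\,d\bar z_i\wedge d\bar z_j=-\sum_{i,j}(s\wedge A_iA_js)\,d\bar z_i\wedge d\bar z_j=-s\wedge(A\wedge A)s.$$
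If $\xi^2=0$, then $A\wedge A$ is $\bar\partial$-exact, and so $\eta\wedge\eta=0$ in $H^2(\det E^*)$.

On the other hand, let $m=\lfloor 3a/2\rfloor-1$. Then $2a+m<d$. By \eqref{eq-symmetry} and \eqref{eq-e},
$$h(m)\geq\frac{a^3}{2}>a^3-e=|B'|.$$
By uniformity, $B'$ imposes independent conditions on $S_m$. Proposition~\ref{prop-square} then gives $\eta\wedge\eta\neq 0$. Therefore $\xi^2\neq 0$.
\end{proof}

\subsection{Isolated points}
It remains to check the numerical hypotheses and assemble the results.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(1) Let $a=8$, so that $N=162$ and $e=486$. For $d\geq 20$, equation \eqref{eq-symmetry} gives
$$h(d-8)\geq h(12)=512-162=350>2N,\qquad h(d)\geq h(20)=511>e.$$
By Theorem~\ref{thm-count}, the surface $X$ has at least $\binom{512}{486}=\binom{512}{26}$ extremal nets. Their bundles are $\mu$-stable by Proposition~\ref{prop-stable} and pairwise nonisomorphic by Lemma~\ref{lem-recover}. They have zero tangent space by Proposition~\ref{prop-tangent}. They are therefore reduced isolated points of $M_X(-8H,64d-486)$. By \eqref{eq-twist}, this space is isomorphic to $M_X(0,48d-486)$.

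(2) Let $a\geq 9$ and $2d\geq 7a$. Then $h(d)=a^3>e$ and
$$h(d-a)\geq h(2a)>\tfrac56a^3>2N.$$
As before, we obtain at least $\binom{a^3}{e}$ nonisomorphic $\mu$-stable bundles in $M_X(-aH,a^2d-e)$. They are isolated by Proposition~\ref{prop-obstructed} and Lemma~\ref{lem-isolated}. Their tangent spaces are given by Proposition~\ref{prop-tangent} and are nonzero, so the points are nonreduced.
\end{proof}

\begin{example}\label{ex-table}
The table lists the first cases, normalized by \eqref{eq-twist} so that $c_1$ is $0$ or $-H$.
\renewcommand{\arraystretch}{1.4}
$$
\begin{array}{c|ccccc}
a & \text{degrees} & c_1 & c_2 & \dim\Ext^1(E,E) & \text{isolated points}\\\hline
8 & d\geq 20 & 0 & 48d-486 & 0 & \geq\binom{512}{26}\\
9 & d\geq 32 & -H & 61d-651 & 66 & \geq\binom{729}{78}\\
10 & d\geq 35 & 0 & 75d-849 & 201 & \geq\binom{1000}{151}\\
11 & d\geq 39 & -H & 91d-1083 & 384 & \geq\binom{1331}{248}\\
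12 & d\geq 42 & 0 & 108d-1356 & 621 & \geq\binom{1728}{372}
\end{array}
$$
\end{example}

\begin{remark}
These moduli spaces also have components of large dimension. Choose $a'\in\{1,2\}$ with the parity of $a$, and take the bundle of a general net of degree $a'$. It is $\mu$-stable with $4c_2-c_1^2=3a'^2d$. Twist it to have determinant $\OO_X(-a)$, and take kernels of surjections onto the structure sheaves of
$$\ell=\tfrac34(a^2-a'^2)d-e$$
general points. This gives a $3\ell$-dimensional family in $M_X(-aH,a^2d-e)$. For $a=8$ and $d=20$, its dimension is $1242$.
\end{remark}

\section{An upper bound for the number of components}\label{sec-upper}

We keep the notation of Theorem~\ref{thm-upper}. Note that $\nu\geq 64$. The plan is to parameterize bundles by the Serre construction, using $O(\nu)$ variables and equations of degree polynomial in $\nu$, and then to apply B\'ezout's theorem.

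\subsection{The Serre construction}
We first bound the twist which is needed to produce a section.

\begin{lemma}\label{lem-serre}
Let $V$ be a $\mu$-semistable rank two bundle with $c_1(V)=-\epsilon H$ and $c_2(V)\leq c_2$. Then there is an exact sequence
$$0\lra\OO_X\lra V(k)\lra\II_Z(2k-\epsilon)\lra 0,$$
where $0\leq k\leq\nu$ and $Z$ is a finite scheme of length $n\leq 4\nu$.
\end{lemma}

\begin{proof}
Let $j=d+\lceil\sqrt{c_2/d}\,\rceil$, so that $j\leq\nu$. By semistability, $H^2(V(j))=0$. Riemann--Roch gives
$$\chi(V(j))\geq 2\chi(\OO_X)+dj(j-\epsilon-d+4)-c_2>dj(j-d)-c_2\geq 0.$$
Hence the least $k$ with $H^0(V(k))\neq 0$ satisfies $0\leq k\leq j$. Since $\Pic X=\ZZ H$, a nonzero section of $V(k)$ vanishes on a finite scheme. Its length is
$$c_2(V(k))\leq c_2+j^2d\leq 3c_2+2d(d+1)^2\leq 4\nu. \qedhere$$
\end{proof}

Put $t=2k-\epsilon$. By Serre duality, $\Ext^1(\II_Z(t),\OO_X)$ is the space of linear functionals on $H^0(\OO_Z(t+d-4))$ which vanish on the image of $S_{t+d-4}$.

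\subsection{Cells of the Hilbert scheme}
Give $x$ and $y$ the weights $n+1$ and $1$. The resulting $\CC^*$-action on the Hilbert scheme of $n$ points in $\mathbb A^2$ has the monomial ideals $J$ as its fixed points. The Hilbert scheme is the union of the attracting cells $\Gamma_J$. Each cell is equivariantly isomorphic to an affine space of dimension at most $2n$ whose coordinates have positive weights \cite{BB,ES}.

For $I\in\Gamma_J$, the monomials outside $J$ form a basis of $\CC[x,y]/I$. These monomials have degree less than $n$. Expand any monomial $\mu$ in this basis. The coefficients are homogeneous regular functions on $\Gamma_J$ whose weights are at most the weight of $\mu$. They are therefore polynomials of degree at most $(n+1)\deg\mu$ in the coordinates of $\Gamma_J$.

\subsection{Counting components}
We can now write down equations for the parameter spaces.

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
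On each irreducible component of $M_X(-\epsilon H,c_2)$, choose a point lying on no other component, and represent it by a semistable sheaf $F_i$. Apply Lemma~\ref{lem-serre} to each double dual $F_i^{**}$ to obtain finitely many schemes $Z_i\subset X$. They have embedding dimension at most two. For general affine coordinates $x,y,z$, each $Z_i$ thus lies in $\mathbb A^3$ and is embedded by the projection to the $(x,y)$-plane. Let $f(x,y,z)=0$ be the equation of $X$.

Fix $0\leq k\leq\nu$ and a monomial ideal $J$ of colength $n\leq 4\nu$. There are at most $(\nu+1)2^{4\nu+1}\leq\nu^\nu$ such choices. Consider triples $(I,\zeta,\lambda)$, where $I\in\Gamma_J$, $\zeta\in\CC[x,y]/I$, and $\lambda$ is a linear functional on $\CC[x,y]/I$. Using the monomial basis, these triples form an affine space of dimension at most $16\nu$. Let $T_{k,J}$ be the closed subset defined by
$$f(x,y,\zeta)\equiv 0\pmod I,\qquad \lambda\bigl(g(x,y,\zeta)\bigr)=0\quad\text{whenever }\deg g\leq t+d-4.$$
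Here $f$ and $g$ have degree at most $3\nu$. After substituting $\zeta$, they have degree at most $12\nu^2$ in $x,y$ and degree at most $3\nu$ in the coefficients of $\zeta$. The equations of $T_{k,J}$ therefore have degree at most
$$(4\nu+1)\cdot 12\nu^2+3\nu+1\leq\nu^4.$$
A subset of $\mathbb A^r$ defined by equations of degree at most $D$ has at most $D^r$ irreducible components \cite{He}. The sets $T_{k,J}$ thus have at most $\nu^{65\nu}$ irreducible components in total.

Let $T$ be one of these components, with its reduced structure. The pairs $(I,\zeta)$ define a flat family of finite subschemes $\mathcal Z\subset X\times T$. Since $T$ is affine, relative duality identifies $\lambda$ with an element of $\Ext^2(\OO_{\mathcal Z}(t),\OO_{X\times T})$. Its image in $\Ext^2(\OO_{X\times T}(t),\OO_{X\times T})$ is zero by the equations of $T$. Hence it lifts to an extension of $\II_{\mathcal Z}(t)$ by $\OO_{X\times T}$, whose fibers are the extensions classified by $\lambda$. Twisting by $\OO_X(-k)$ and restricting to the open subset $T^\circ$ where the fibers are locally free, we get a family $\mathcal V$ of bundles. Each $F_i^{**}$ occurs in one of these families.

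Put $\ell=c_2-c_2(\mathcal V_s)$ for $s\in T^\circ$, and discard $T$ if $\ell<0$. The relative Quot scheme of length $\ell$ quotients of $\mathcal V$ is proper over $T^\circ$. Its fibers are irreducible of dimension $3\ell$ by \cite{EL}, so it is irreducible. The semistable kernels therefore sweep out a subset of $M_X(-\epsilon H,c_2)$ which is empty or irreducible. Every $F_i$ lies in one of these subsets. By the choice of the $F_i$, no two of them lie in the same one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-growth}]
Take $a$ to be the largest integer of the required parity with $7a\leq 2d$. As $d\to\infty$, we have $e/a^3\to 1/2$, and Stirling's formula gives
$$\log_2\binom{a^3}{e}\sim a^3\sim\frac{8d^3}{343}.$$
Since $8/343>1/43$, Theorem~\ref{thm-main} gives the lower bounds. The normalized second Chern class is less than $a^2d<d^3$.

A very general $X$ has $\Pic X=\ZZ H$ by the Noether--Lefschetz theorem. Theorem~\ref{thm-upper} then gives the upper bounds in any range $c_2\leq C_0d^3$. For trivial determinant this suffices. Indeed, O'Grady's effective theorem for complete intersections \cite{OG} provides an absolute constant $C_0$ such that $M_X(0,c_2)$ is irreducible when $d\gg 0$ and $c_2>C_0d^3$.
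\end{proof}

\section{Surfaces in other threefolds}\label{sec-threefold}

Our arguments used the geometry of $\PP^3$ only through a short list of vanishing statements. On a regular threefold these hold once $a$ is large.

\begin{proof}[Proof of Theorem~\ref{thm-threefold}]
Put
$$a=\lfloor d/7\rfloor,\qquad S_k=H^0(\OO_Y(kH)),\qquad b=a^3H^3,\qquad N=\dim S_a-3,\qquad e=3N.$$
Then $e/b\to 1/2$ as $d\to\infty$. Take $d$ so large that $e<b$ and such that, for all $k\geq a$, the bundle $\OO_Y(k)$ is very ample with no higher cohomology and $K_Y(k)$ is globally generated. Kodaira vanishing and the hypothesis $H^1(\OO_Y)=0$ give the following for any smooth $X\in|dH|$.
\begin{enumerate}
\item[(a)] The map $S_k\to H^0(\OO_X(k))$ is bijective for $k<d$. We have $H^1(\OO_X(k))=0$ for $k=0$ and for $a\leq k<d$. Sections of $K_Y(d-3a)|_X$ lift to $Y$, because $H^1(K_Y(-3a))=0$.
\end{enumerate}
Let $W\subset S_a$ be a net whose base scheme $B$ consists of $b$ reduced points. The Koszul resolution of the ideal sheaf of $B$ gives the following.
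\begin{enumerate}
\item[(b)] If $P$ is $\OO_Y(a)$, $\OO_Y(2a)$, or $K_Y(d+a)$, then every section of $P$ vanishing on $B$ lies in $W\cdot H^0(P(-a))$. This follows from $H^1(P(-2a))=H^2(P(-3a))=0$.
\item[(c)] The points of $B$ impose independent conditions on $S_k$ for $k\geq 4a$.
\item[(d)] The kernel of $W\te S_a\to S_{2a}$ is three-dimensional.
\end{enumerate}
By (b), the set $B$ imposes $N$ conditions on $S_a$. We now call $W$ uniform if any $N$ points of $B$ impose independent conditions on $S_a$. A general net is uniform by the uniform position theorem. By (c), the proofs of Lemma~\ref{lem-special} and Theorem~\ref{thm-count} apply unchanged. They give at least $\binom be$ extremal nets for a general $X$.

Let $E$ be the bundle of one of these nets. The proof of Proposition~\ref{prop-stable} requires only the inequality $2e<a^2dH^3$, which holds. The proof of Lemma~\ref{lem-recover} uses (a) and (d). Step 1 of Proposition~\ref{prop-tangent} uses only (a), so $\iota_*$ is injective.

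We next check the conclusion of Proposition~\ref{prop-square}, taking $m=4a$. Let $\eta\in H^1(E(a))$ be nonzero. By (a) and (b), we have $\eta=\partial g$ for some $g\in S_{2a}$ which vanishes on $Z$ and is nonzero at a point $p\in B'$. By (c), there is a $v\in S_{4a}$ vanishing on $B'\setminus\{p\}$ but not at $p$. Since $6a<d$, the class $v\eta\in H^1(E(5a))$ is nonzero. Choose $\theta\in H^1(E\te K_Y(d-4a))$ with $v\eta\wedge\theta\neq 0$.

The group $H^1(X,K_Y(d-4a)|_X)$ is dual to $H^1(\OO_X(4a))=0$. By (a), we can therefore write $\theta=\partial g'$ for a section $g'$ of $K_Y(d-3a)$ on $Y$ which vanishes on $Z$. Choose a section $u$ of $K_Y(d-5a)$ with $u(p)g(p)=g'(p)$. Then $v(g'-ug)$ is a section of $K_Y(d+a)$ vanishing on $B$, so $v\theta=uv\eta$ by (b). As before, $\eta\wedge\eta\neq 0$.

The computation in Proposition~\ref{prop-obstructed} now shows that $\xi^2\neq 0$ for all nonzero $\xi\in\Ext^1(E,E)$. By Lemma~\ref{lem-isolated}, the moduli space with determinant $\OO_X(-a)$ and $c_2=a^2dH^3-e$ has at least $\binom be$ isolated points. Finally, $\log_2\binom be\sim b\sim H^3d^3/343$.
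\end{proof}

\end{document}
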